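\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{protocol}{Protocol}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{A Simple Proof of the Private Data Transfer Capacity of the
Erasure Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice holds two files, and each of Bob and Cathy wants one of them. No
user, and no pair of users, may learn more than their own inputs and the
files they requested. Mishra, Sharma, Dey and Prabhakaran found the optimal
rate for this task when the users are honest-but-curious and are connected
by a public channel and a binary erasure broadcast channel with independent
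erasures.

We give a short, self-contained proof of their theorem. A single protocol,
with one public message from each user, is optimal for all erasure
probabilities. It uses no rate splitting and no subprotocols, and it never
aborts. Its transcript is independent of the inputs, and all six privacy
conditions follow at once, with zero leakage. The converse uses only basic
information inequalities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that Alice owns a database and that two customers, Bob and Cathy,
each wish to read one file from it. A customer's choice must stay hidden
even if the other two users pool what they have seen. The files that a
customer did not request must stay hidden from that customer, and those
that neither requested must stay hidden from the two together. This is the
\emph{private data transfer} problem of Mishra, Sharma, Dey and
Prabhakaran~\cite{MSDP}. The resource that makes it solvable is a noisy
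broadcast channel from Alice to her customers.

The problem has two close relatives.
\begin{enumerate}
\item[(i)] \emph{Oblivious transfer} (OT) is the case of one customer.
Ahlswede and Csisz\'ar~\cite{AC-OT} determined the $1$-of-$2$ string OT
capacity of the binary erasure channel, and Shekofteh and Chou~\cite{SC}
treat the retrieval of several files from a larger database. Two customers
who share a broadcast channel but read from separate databases are studied
in~\cite{MDPD,ADB}.
\item[(ii)] \emph{Private information retrieval}~\cite{CKGS} also hides the
customer's choice, but relies on several non-colluding servers instead of
channel noise.
\end{enumerate}

For two files and independent erasure channels, the capacity was found
in~\cite{MSDP}, and we know of no other proof. In the protocol given there,
Bob picks index sets of prescribed sizes, Cathy picks hers inside Bob's,
and either of them may abort. When both erasure probabilities exceed
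$\frac12$, the files are split and two further two-party OT protocols are
run on leftover indices. The privacy conditions are verified one at a time,
and the verification is written out only for the other regimes. The
converse quotes upper bounds on secret key capacity and OT capacity.

In our proof each customer announces the \emph{whole} set of indices that
he or she received, together with a decoy set. Alice writes each file at
indices that neither customer could have received when asking for the other
file. This one rule achieves capacity in every regime, and it reduces
privacy to a single use of the one-time pad.

Several ingredients are borrowed. Hiding a choice in the order of two index
sets goes back to Cr\'epeau~\cite{Crepeau}, and such sets are drawn index
by index in~\cite{AC-OT,SC}. Turning random inputs into chosen ones by a
public XOR is standard; see Beaver~\cite{Beaver}. The idea that a bit
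received by both customers can serve both is from~\cite{MSDP}. Our converse
keeps the reductions of~\cite{MSDP} but proves the two quoted bounds
directly for this channel. For the secret key bound~\cite{Maurer,AC-SK} we
compare with a degraded channel, as Hayashi, Tyagi and Watanabe~\cite{HTW}
do, and for the OT bound we follow the idea of~\cite{AC-OT}. What is new is
the protocol and its analysis.

Section~\ref{sec:prob} states the problem and the theorem.
Section~\ref{sec:proof} gives the protocol, Appendix~\ref{app:ach} analyses
it, and Appendix~\ref{app:conv} proves the converse. Section~\ref{sec:N}
shows that the same rule recovers the lower bound of~\cite{MSDP} for larger
databases.

\section{Problem Statement and Main Result for a Database with Two Files}
\label{sec:prob}

We use the model of~\cite{MSDP}. Alice has files $K_0,K_1\in\{0,1\}^m$, Bob
has a choice bit $U$, and Cathy has a choice bit $W$. These four
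\emph{inputs} are independent and uniformly distributed. For a bit $j$, let
$\ol{j}=1-j$. Logarithms are to base~$2$.

When Alice transmits a bit $X$, Bob receives $Y$ and Cathy receives $Z$.
The output $Y$ is an erasure with probability $\epsilon_1$, the output $Z$
is an erasure with probability $\epsilon_2$, and an unerased output equals
$X$. All erasures are independent of each other and of the transmitted
bits. The users also share a noiseless public channel.

\begin{definition}
In an \emph{$(n,m)$-protocol}, Alice uses the broadcast channel $n$ times.
Before, between and after these uses, the users take turns sending finite
strings over the public channel. The number of such messages is finite with
probability one. Each user may use private randomness. At the end, Bob and
Cathy output estimates $\hat K_U$ and $\hat K_W$.
\end{definition}

\begin{definition}
With $\bF$ denoting the public transcript, the \emph{final views} are
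\begin{gather*}
V_A=(K_0,K_1,X^n,\bF),\\
V_B=(U,Y^n,\bF),\qquad V_C=(W,Z^n,\bF).
\end{gather*}
\end{definition}

\begin{definition}
A rate $R$ is \emph{achievable} if some sequence of $(n,m)$-protocols with
$n\to\infty$ and $m/n\to R$ satisfies
\begin{align}
P[\hat K_U\neq K_U\text{ or }\hat K_W\neq K_W]&\to0,\label{eq:err}\\
I(K_{\ol U};V_B,V_C\mid U=W)&\to0,\label{eq:BC}\\
I(U;V_A,V_C)&\to0,\label{eq:AC}\\
I(W;V_A,V_B)&\to0,\label{eq:AB}\\
I(U,W;V_A)&\to0,\label{eq:A}\\
I(W,K_{\ol U};V_B)&\to0,\label{eq:B}\\
I(U,K_{\ol W};V_C)&\to0.\label{eq:C}
\end{align}
The supremum of the achievable rates is the \emph{$2$-private data transfer
capacity} $C_{2P}$.\footnote{Requiring $m/n=R$ exactly, as in~\cite{MSDP},
gives the same supremum, because our protocol works along every sequence
with $m/n\to R$.}
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{MSDP}}]
\label{thm:main}
For all $\epsilon_1,\epsilon_2\in[0,1]$,
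\[
C_{2P}=\min\left(\epsilon_2(1-\epsilon_1),\;\epsilon_1(1-\epsilon_2),\;
\epsilon_1\epsilon_2\right).
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $r_1=\min(\epsilon_1,1-\epsilon_1)$ and
$r_2=\min(\epsilon_2,1-\epsilon_2)$. The expression in the theorem equals
\[
\min(r_1\epsilon_2,\;r_2\epsilon_1).
\]
It is zero unless $0<\epsilon_1,\epsilon_2<1$, so we assume these
inequalities in the protocol.

We begin with the idea. Suppose that Alice transmits a uniform string $X^n$
and later publishes $X^n\oplus G$. Each customer then learns the word $G$
at his or her unerased indices, and nothing else about it. Alice can choose
$G$ after hearing from the customers. So Bob gives her two sets $L_0,L_1$,
with the meaning ``if I want file $j$, then my unerased indices are
$L_j$.'' Cathy gives her $\tilde L_0,\tilde L_1$. Alice only has to write a
copy of $K_j$ inside $L_j$ and a copy inside $\tilde L_j$, keeping both
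away from $L_{\ol j}\cup\tilde L_{\ol j}$. The copies may overlap, so she
starts both in the overlap.

\begin{protocol}
\label{prot}
The users act as follows.

\smallskip\noindent\textbf{Alice} transmits a uniformly random
$X^n\in\{0,1\}^n$.

\smallskip\noindent\textbf{Bob} lets $L_U$ be the set of his unerased
indices. He obtains the decoy $L_{\ol U}$ from $L_U$ by deleting each
unerased index with probability $r_1/(1-\epsilon_1)$ and inserting each
erased index with probability $r_1/\epsilon_1$, all independently. He
announces $(L_0,L_1)$.

\smallskip\noindent\textbf{Cathy} does the same with
$Z^n,W,\epsilon_2,r_2$, and announces $(\tilde L_0,\tilde L_1)$.

\smallskip\noindent\textbf{Alice} forms, for $j=0,1$, the sets
\begin{equation}
\label{eq:S}
S_j=L_j\setminus(L_{\ol j}\cup\tilde L_{\ol j}),\quad
\tilde S_j=\tilde L_j\setminus(L_{\ol j}\cup\tilde L_{\ol j}).
\end{equation}
She arranges each of $S_j$ and $\tilde S_j$ in a list: first the elements
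of $S_j\cap\tilde S_j$ in increasing order, then the remaining elements in
increasing order. She builds $G\in\{0,1\}^n$ by writing the $t$-th bit of
$K_j$, for $t=1,\dots,m$, at the $t$-th index of each of these two lists,
whenever that index exists. All other bits of $G$ are $0$. She announces
\[
M=X^n\oplus G.
\]

\noindent\textbf{Bob} outputs $M_i\oplus Y_i$ for the first $m$ indices $i$
in the list of $S_U$, and \textbf{Cathy} outputs $M_i\oplus Z_i$ for the
first $m$ indices in the list of $\tilde S_W$. A customer whose list is too
short outputs the all-zero string.
\end{protocol}

The word $G$ is well defined. By~\eqref{eq:S}, the indices used for $K_0$
are disjoint from those used for $K_1$. An index in both $S_j$ and
$\tilde S_j$ has the same place in the two lists, so they assign it the
same bit.

\begin{lemma}
\label{lem:ach}
For all $n$ and $m$, Protocol~\ref{prot} makes the left sides
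of~\eqref{eq:BC}--\eqref{eq:C} equal to zero. If
$m/n\to R<\min(r_1\epsilon_2,r_2\epsilon_1)$, it also
satisfies~\eqref{eq:err}.
\end{lemma}

The lemma is proved in Appendix~\ref{app:ach}. It gives the achievability
part of Theorem~\ref{thm:main}.

\subsection*{Converse of Theorem~\ref{thm:main}}

The three terms in the theorem are the expected fractions of indices
received by Bob alone, by Cathy alone, and by neither. In
Appendix~\ref{app:conv} we show that each of them bounds the rate of every
protocol, however interactive.

\section{Databases with $N>2$ Files}
\label{sec:N}

Now let there be $N$ files, with $U,W$ uniform on $\{0,\dots,N-1\}$. As
in~\cite{MSDP}, read $K_{\ol U}$ as the tuple of all files other than
$K_U$, and likewise $K_{\ol W}$. Require also that, given $U\neq W$, the
pair $(V_B,V_C)$ has vanishing mutual information with the files other than
$K_U,K_W$. In this section
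$r_s=\min(\frac{\epsilon_s}{N-1},1-\epsilon_s)$ for $s=1,2$. The four cases
of the lower bound in~\cite[Theorem~2]{MSDP} then become one formula.

\begin{theorem}
$C_{2P}\geq\min(r_1\epsilon_2,\;r_2\epsilon_1)-(N-2)r_1r_2$.
\end{theorem}

\begin{IEEEproof}
We may again assume $0<\epsilon_1,\epsilon_2<1$. Bob forms sets
$L_0,\dots,L_{N-1}$, treating the indices independently. An unerased index
goes into $L_U$ alone with probability $r_1/(1-\epsilon_1)$, and otherwise
into all the sets. An erased index goes into $L_j$ alone with probability
$r_1/\epsilon_1$ for each $j\neq U$, and otherwise into none. Whatever $U$
is, an index is then in any given set alone with probability $r_1$, in none
with probability $\epsilon_1-(N-1)r_1$, and otherwise in all. Cathy acts
likewise. In~\eqref{eq:S}, Alice removes
$\bigcup_{l\neq j}(L_l\cup\tilde L_l)$. An index now lies in $S_j$ with
probability $r_1(\epsilon_2-(N-2)r_2)$ and in $\tilde S_j$ with probability
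$r_2(\epsilon_1-(N-2)r_1)$. With these values, the argument of
Appendix~\ref{app:ach} gives~\eqref{eq:err}. It also shows that $\bF$ is
independent of the inputs and that each view is a function of $\bF$, the
user's input and the user's requested file, if any. All the privacy
conditions follow.
\end{IEEEproof}

\section{Future Work}

Our argument does not close the gap left in~\cite{MSDP} for $N>2$. It does
suggest a question that involves no protocols: given the announced sets,
how long can the files be if $G$ may be any randomized encoding of them?
The cases of more customers and of malicious users are also not treated
here.

\appendices

\section{Proof of Lemma~\ref{lem:ach}}
\label{app:ach}

\emph{1) The announced sets.} Condition on any values of the inputs and of
$X^n$. Whether $U$ is $0$ or $1$, an index belongs to Bob's sets with the
following probabilities:
\[
\begin{array}{c|c|c|c}
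L_0\text{ only}&L_1\text{ only}&\text{both}&\text{neither}\\ \hline
r_1&r_1&1-\epsilon_1-r_1&\epsilon_1-r_1
\end{array}
\]
The same holds for Cathy's sets with $\epsilon_2,r_2$. These memberships
are independent across indices and between the two customers. Hence
$\bL=(L_0,L_1,\tilde L_0,\tilde L_1)$ is independent of
$(K_0,K_1,U,W,X^n)$.

\smallskip
\emph{2) Correctness.} An index lies in $S_j$ exactly when it is in
$L_j\setminus L_{\ol j}$ and not in $\tilde L_{\ol j}$. This has
probability $r_1\epsilon_2$. Similarly, it lies in $\tilde S_j$ with
probability $r_2\epsilon_1$. By the law of large numbers, all four lists
have length at least $m$ with probability tending to one. In that event
both outputs are correct, since $M_i\oplus Y_i=G_i$ on $L_U\supseteq S_U$
and $M_i\oplus Z_i=G_i$ on $\tilde L_W\supseteq\tilde S_W$. This
proves~\eqref{eq:err}.

\smallskip
\emph{3) Privacy.} Given the inputs and $\bL$, the word $G$ is fixed and
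$X^n$ is uniform, so $M$ is uniform. Together with step~1, this shows that
\[
\bF=(\bL,M)\text{ is independent of }(K_0,K_1,U,W).
\]
Now $X^n=M\oplus G$, and $Y^n$ is this word erased outside $L_U$.
By~\eqref{eq:S}, no bit of $K_{\ol U}$ is written in $L_U$. So $V_B$ is a
function of $(U,K_U,\bF)$. In the same way $V_C$ is a function of
$(W,K_W,\bF)$, and $V_A$ is a function of $(K_0,K_1,\bF)$. By data
processing and the independence of $\bF$, the left sides
of~\eqref{eq:BC}--\eqref{eq:C} are at most, in order,
\begin{align*}
&I(K_{\ol U};U,K_U\mid U=W),&&I(U;K_0,K_1,W),\\
&I(W;K_0,K_1,U),&&I(U,W;K_0,K_1),\\
&I(W,K_{\ol U};U,K_U),&&I(U,K_{\ol W};W,K_W).
\end{align*}
Each of these is zero, because the inputs are independent and uniform.
\hfill$\blacksquare$

\section{Converse of Theorem~\ref{thm:main}}
\label{app:conv}

Consider any sequence of protocols achieving a rate $R$. A subscript $uw$
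will denote conditioning on $U=u$, $W=w$. Each of these events has
probability $\frac14$, and the customers' views contain their choices. So
\eqref{eq:err} with Fano's inequality, \eqref{eq:C} and~\eqref{eq:BC} give,
respectively,
\begin{align}
H_{01}(K_0\mid Y^n,\bF)&=o(n),\label{eq:fano}\\
H_{01}(K_0\mid Z^n,\bF)&=m-o(1),\label{eq:hidC}\\
H_{11}(K_0\mid Y^n,Z^n,\bF)&=m-o(1).\label{eq:hidBC}
\end{align}

Let $p_1,p_2$ be the $n$-fold erasure channels to Bob and Cathy. The law of
$(K_0,X^n,Y^n,Z^n,\bF)$ has the product form
\begin{multline}
\label{eq:prod}
P_{uw}(k,x,y,z,f)\\
=a(k,x,f)\,b_u(y,f)\,c_w(z,f)\,p_1(y|x)\,p_2(z|x).
\end{multline}
Here $a(k,x,f)$ is the probability, over Alice's files and randomness, that
$K_0=k$ and that, when fed the other users' messages in $f$, she produces
$x$ and her own messages in $f$. Likewise, $b_u(y,f)$ is the probability
that Bob, with choice $u$ and fed $y$ and the others' messages in $f$,
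produces his own messages in $f$. The factor $c_w$ is the same for Cathy.
A run yields $(k,x,y,z,f)$ exactly when these three events occur and the
channel noise turns $x$ into $y$ and $z$. These events are independent,
which proves~\eqref{eq:prod}.\footnote{Bob's estimate may use his private
randomness. Recording its value in~\eqref{eq:prod} changes only the factor
$b_u$, so $K_0-V_B-\hat K_U$ is a Markov chain and~\eqref{eq:fano} still
holds.}

\smallskip
\emph{1) Indices received by one customer.} Write $P=P_{01}$. Run the same
protocol, with the same choices, over a modified channel. Cathy's output is
as before. Bob's output is made from hers, by replacing each erasure with a
fair coin flip and then erasing each bit with probability $\epsilon_1$.
Call this map $q(y|z)$. The probability $Q(k,x,y,z,f)$ that this run ends
with the given values is~\eqref{eq:prod} with $q(y|z)$ in place of
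$p_1(y|x)$. The total mass of $Q$ is at most one; we do not need the
modified run to terminate.

On the support of $P$, the kernels $p_1$ and $q$ differ only by a factor of
$2$ for each index that is erased in $z$ but not in $y$. So $\log(P/Q)$ is
the number of such indices, and
\[
\E_P\log(P/Q)=n\epsilon_2(1-\epsilon_1).
\]
In $Q$, the variable $y$ occurs only in $b_0(y,f)q(y|z)$. Thus
$Q(y|k,x,z,f)=Q(y|z,f)$, and
\[
\frac PQ=\frac{P(y|k,x,z,f)}{P(y|z,f)}\cdot\frac{P(y|z,f)}{Q(y|z,f)}\cdot
\frac{P(k,x,z,f)}{Q(k,x,z,f)}.
\]
Take expected logarithms under $P$. The first factor gives a conditional
mutual information. The other two give nonnegative terms, by the log-sum
inequality. Using \eqref{eq:fano} and~\eqref{eq:hidC}, we obtain
\begin{align*}
n\epsilon_2(1-\epsilon_1)&\geq I_{01}(K_0,X^n;Y^n\mid Z^n,\bF)\\
&\geq H_{01}(K_0\mid Z^n,\bF)-H_{01}(K_0\mid Y^n,\bF)\\
&=m-o(n).
\end{align*}
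Hence $R\leq\epsilon_2(1-\epsilon_1)$. Exchanging Bob and Cathy gives
$R\leq\epsilon_1(1-\epsilon_2)$.

\smallskip
\emph{2) Indices received by neither customer.} By~\eqref{eq:prod}, the
conditional law of $K_0$ given $(u,w,x,y,z,f)$ is proportional to
$a(\cdot,x,f)$, so it depends only on $(x,f)$. Let $h(x,f)\in[0,m]$ be its
entropy. By~\eqref{eq:fano},
\[
\E_{01}\,h(X^n,\bF)=H_{01}(K_0\mid X^n,Y^n,Z^n,\bF)=o(n).
\]
By~\eqref{eq:A} and Pinsker's inequality, the law of $(X^n,\bF)$ under each
$P_{uw}$ is within $o(1)$ of its unconditional law in total variation.
Since $0\leq h\leq m$, it follows that $\E_{11}\,h(X^n,\bF)=o(n)$ as well.
Therefore, by~\eqref{eq:hidBC},
\begin{align*}
m-o(1)&\leq H_{11}(X^n,K_0\mid Y^n,Z^n,\bF)\\
&\leq H_{11}(X^n\mid Y^n,Z^n)+\E_{11}\,h(X^n,\bF)\\
&\leq n\epsilon_1\epsilon_2+o(n).
\end{align*}
The last step holds because $(Y^n,Z^n)$ determines $X^n$ except at the
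indices erased for both customers, whose expected number is
$n\epsilon_1\epsilon_2$. Hence $R\leq\epsilon_1\epsilon_2$.
\hfill$\blacksquare$

\end{document}
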